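\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[On the spectral type of magnetic edge states]{On the spectral type of magnetic edge states: irrational case}
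\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional crystal in a constant magnetic field is terminated by a straight wall of irrational slope. The bulk-edge correspondence gives the net edge current, but neither the spectral type of the edge states nor the number of edge channels. We prove that the TKNN Diophantine equation holds separately for the right movers, the left movers and the singular spectrum, with the filling replaced by the pressure that each of them exerts on the wall. In particular, the pressure of the singular spectrum is an integer. It follows that in a gap with non-zero Chern number, and with at most one state per unit cell below it, the edge spectrum is purely absolutely continuous for almost every position of the wall. This applies to every gap of the Hofstadter model with a strictly monotone wall, and to the Landau Hamiltonian with a Dirichlet wall and a smooth periodic potential of any size. On the lattice the bound on the filling is optimal. For one filled Bloch band, and for the sharply cut Hofstadter model at irrational flux, the number of channels is exactly the modulus of the Chern number.
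\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A tight-binding crystal with $M$ orbitals and magnetic flux $b=2\pi\theta$ per unit cell is described by a selfadjoint operator $\h$ on $\ell^2(\Z^2,\C^M)$ whose entries are polynomials in the magnetic translations $\mathfrak{s}_1,\mathfrak{s}_2$. Its continuous counterpart is
\begin{equation}\label{eq:landau}
\h\;=\;(-\ii\partial_1-bn_2)^2-\partial_2^2+V(n)\;,\qquad n=(n_1,n_2)\in\R^2\;,
\end{equation}
with $V$ real, smooth and $\Z^2$-periodic. Let $\Delta$ be a \emph{gap}, that is, a bounded open interval disjoint from the spectrum of $\h$. The Fermi projection has two labels: the \emph{filling} $N$, which is its trace per unit cell, and the \emph{Chern number} $\nu\in\Z$. They satisfy the Diophantine equation \cite{TKNN,DAZ}
\begin{equation}\label{eq:tknn}
N\;\in\;\nu\theta+\Z\;.
\end{equation}
When the crystal is terminated, $\nu$ becomes the net current of the edge states. De Nittis, Gomez and Polo Ojito \cite{DGP} proved such a correspondence for magnetic interfaces of any slope $\alpha$. They found that the interface algebra changes when $\alpha$ becomes irrational, while the current does not. In this paper we study the states which carry that current. For irrational $\alpha$ there is no Bloch-Floquet theory along the edge, and the current does not tell whether some of the edge states are localized, or whether some of them travel backwards.

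\medskip

Set $x_n:=-\alpha n_1+n_2$. We confine the crystal to the region $\{x_n<t\}$, where $t\in\R$, in one of three ways.
\begin{itemize}
\item[(S)] \emph{Soft wall.} On the lattice, $H_t:=\h+w(x_n-t)$. Here $w$ is a Hermitian $M\times M$ matrix function with limits $w(-\infty)=0$ and $w(+\infty)=w_\infty$, and $w'$ is uniformly continuous and everywhere positive definite. We assume that $\Delta$ is also a gap of $\h+w_\infty$, and we subtract the labels of $\h+w_\infty$ from $N$ and $\nu$. For a high wall there is nothing to subtract.
\item[(D)] \emph{Dirichlet wall.} $H_t$ is the Dirichlet restriction of \eqref{eq:landau} to $\{x_n<t\}$.
\item[(C)] \emph{Sharp cut.} On the lattice, $H_t$ is the compression of $\h$ to $\{x_n<t\}$.
\end{itemize}
Among the states of $H_t$ with energy in $\Delta$, let $P^{\rm s}_t$ project on the singular subspace. Let $P_t^+$ project on the \emph{right movers}, the absolutely continuous states which travel from $n_1=-\infty$ to $n_1=+\infty$, and let $P_t^-$ project on the \emph{left movers}. In the cases (S) and (D) a state pushes on the wall with the non-negative force $-\partial_tH_t$. For $\bullet\in\{+,-,{\rm s}\}$ and a Borel set $B\subset\Delta$, the \emph{pressure} $\Pi_\bullet(B)$ is the force exerted by $1_B(H_t)P_t^\bullet$ per unit of horizontal length, averaged over $t$. The formulas are \eqref{eq:pressure} and \eqref{eq:pressureD}. Our first main result splits \eqref{eq:tknn} into three equations.

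\begin{theorem}[Gap labelling for the edge channels]\label{th:label}
Let $\alpha$ be irrational and let $H_t$ be of type {\rm(S)} or {\rm(D)}. For every $t$, the absolutely continuous subspace of $H_t$ in $\Delta$ is the orthogonal sum of the right movers and the left movers. Their multiplicities $r_\pm(E)$ are finite, do not depend on $t$, and satisfy $r_+-r_-=\nu$. The measures $\Pi_+,\Pi_-,\Pi_{\rm s}$ have densities $\xi_+,\xi_-,\xi_{\rm s}\geq0$ with sum $N$, and for almost every $E\in\Delta$
\[
\xi_+(E)\in r_+(E)\,\theta+\Z\;,\qquad \xi_-(E)\in -r_-(E)\,\theta+\Z\;,\qquad \xi_{\rm s}(E)\in\Z\;.
\]
\end{theorem}

For soft walls the proof is contained in Propositions \ref{prop:sum}, \ref{prop:refl} and \ref{prop:degree}. The Dirichlet wall is treated in Appendix \ref{app}.

\medskip

Singular spectrum therefore needs a whole unit of pressure, and only $N$ units are available. This gives the second main result.

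\begin{theorem}[Spectral type]\label{th:ac}
In the setting of Theorem \ref{th:label} the following holds.
\begin{enumerate}[i.]
\item If $N\leq1$ and $\nu\neq0$, then for almost every $t$ the spectrum of $H_t$ fills $\Delta$ and is purely absolutely continuous there.
\item Suppose that one magnetic Bloch band is filled, namely $N=1/m$ and $m\theta\in\Z$ for an integer $m\geq1$. Then for every $t$ the absolutely continuous multiplicity in $\Delta$ is exactly $|\nu|$. In particular, the spectrum in $\Delta$ is purely singular if $\nu=0$.
\end{enumerate}
\end{theorem}

No parameter is assumed to be small, and no arithmetic condition is imposed on the irrational slope or, in part i, on the flux. By \eqref{eq:tknn}, part i applies whenever $0<N<1$. It thus covers every gap of the Hofstadter butterfly. It also covers the gap above $k$ Landau bands, however large $V$ is, as long as this gap is open and $k|\theta|\leq1$. For a two-band Chern insulator such as the Haldane model, the two parts together say that for almost every $t$ the restriction of $H_t$ to $\Delta$ is unitarily equivalent to the multiplication by $E$ on $L^2(\Delta,\C^{|\nu|})$. The bound $N\leq1$ cannot be improved (Example \ref{ex:threshold}).

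\medskip

The sharp cut depends discontinuously on $t$, and its hull is the Cantor set described in \cite{DGP}. In this case the wall moves one site at a time, and this replaces the pressure in our third main result.

\begin{theorem}[Number of channels]\label{th:cut}
Let $\alpha$ and $\theta$ be irrational, let $M=1$, and let $H_t$ be of type {\rm(C)}. For every $t$ and every gap, the absolutely continuous multiplicity of $H_t$ is exactly $|\nu|$, and all the absolutely continuous states in the gap travel in the same direction.
\end{theorem}

The proof is given in Section \ref{sec:cut}. The statement fails for rational slopes (Example \ref{ex:rational}). At irrational flux the spectrum of $\h=\mathfrak{s}_1+\mathfrak{s}_1^*+\mathfrak{s}_2+\mathfrak{s}_2^*$ has measure zero \cite{AK1}. For this operator Theorem \ref{th:cut} identifies the whole absolutely continuous part of $H_t$: its multiplicity function is given by the colours $|\nu|$ of the coloured butterfly \cite{OA}.

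\medskip

Let us compare these results with the literature. Without periodicity along the edge, purely absolutely continuous edge spectrum has been obtained from positive commutator estimates, which require a potential that is small with respect to the magnetic field \cite{DP,FGW}. Index methods show in great generality that the absolutely continuous spectrum covers $\Delta$ when $\nu\neq0$ \cite{BW,DSZ}, and there is a recent version for mobility gaps \cite{BY}. These methods do not exclude singular spectrum or additional channels. For non-magnetic crystals, incommensurate cuts and junctions fill the gaps with edge spectrum \cite{HK,Gon}, and the underlying spectral flow is computed for soft walls in \cite{GGV}. As observed in \cite{AW}, those results leave the type of this spectrum open.

\medskip

Several ideas in the proofs come from earlier work. That the \emph{total} pressure is a gap label was discovered by Kellendonk \cite{Kel}. It is the second invariant of the smooth interface algebra in \cite[Appendix A]{DGP}, whose $K_1$-group is $\Z^2$. The projections $P_t^\pm$ go back to Davies and Simon \cite{DS}, and Proposition \ref{prop:refl} is a version for edges of the one-dimensional theorems of Kotani, Last-Simon and Remling \cite{Kot,LS,Rem}. The use of consecutive convergents to quantize the degree of a cocycle belongs to the renormalization theory of quasi-periodic cocycles \cite{AK1,AK2,Kar}, and monotonicity in the phase is the subject of \cite{AK2}. The principle that a jump in the hull obstructs absolutely continuous spectrum appears in \cite{DK}. What is new here is the quantization of the pressure for each spectral subspace. The edge problem has no finite transfer matrix, and our cocycle is only measurable. Its missing regularity is supplied by the Wronskian between eigenfunctions of two different walls.

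\medskip

Three questions are left open. We do not treat the exceptional values of $t$ in Theorem \ref{th:ac}, and we do not exclude singular spectrum for the sharp cut. The purely magnetic Iwatsuka step is not covered either, because its displacement is neither monotone nor locally of rank one.

\section{Edge Hamiltonians}\label{sec:edge}
In this section we collect the basic properties of $H_t$. Up to the Appendix we work on the lattice, with a wall of type (S) or (C). In the case (C) we extend $H_t$ to the sites $x_n\geq t$ by a constant outside $\overline\Delta$. In both cases $t\mapsto H_t$ is strongly continuous from the left.

\subsection{Covariance and confinement}
We use the gauge $(\mathfrak{s}_1\psi)(n)=\ee^{\ii bn_2}\psi(n-e_1)$ and $(\mathfrak{s}_2\psi)(n)=\psi(n-e_2)$. The unitaries
\[
(\tau\psi)(n)\;:=\;\psi(n+e_1)\;,\qquad(\upsilon\psi)(n)\;:=\;\ee^{\ii bn_1}\psi(n-e_2)
\]
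commute with $\h$, and
\begin{equation}\label{eq:cov}
\tau H_t\tau^*=H_{t+\alpha}\;,\qquad\upsilon H_t\upsilon^*=H_{t+1}\;,\qquad\tau\upsilon=\ee^{\ii b}\upsilon\tau\;.
\end{equation}
For $j\in\Z$ let $\chi_j$ be the projection on $\{n_1\geq j\}$, and put
\[
\kappa_j\;:=\;\chi_j-\chi_{j+1}\;,\qquad J_j\;:=\;\ii[\h,\chi_j]\;.
\]
These operators commute with $\upsilon$, and conjugation by $\tau$ lowers $j$ by one. Between states with energy in $\Delta$, the \emph{current} $J_j$ agrees with $\ii[H_t,\chi_j]$. The letter $\Lambda$ will denote the projection on a vertical strip of finite width. Since $\h$ has finite range, $J_j=\Lambda J_j\Lambda$ for a suitable $\Lambda$. We write $\delta_n$ for the basis vectors at the site $n$, omitting the orbital index.

\begin{lemma}\label{lem:conf}
Let $f\in C_c^\infty(\Delta)$. Then $\Lambda f(H_t)$ is trace class. In trace norm it is bounded in $t$ and continuous from the left.
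\end{lemma}
\begin{proof}
By dominated convergence it is enough to show, for every $k$, that
\[
\|f(H_t)\delta_n\|\;\leq\;c_k\,(1+|x_n-t|)^{-k}\;.
\]
For $D$ large, $H_t$ coincides on each of the regions $\pm(x_n-t)>D$ with a finite range operator $H'$ such that $f(H')=0$. In the case (S) one takes $\h$ or $\h+w_\infty$, plus the small remaining part of $w$ in that region. If $P$ is a polynomial of degree at most $c(|x_n-t|-D)$, with $c>0$ small, then $P(H_t)\delta_n=P(H')\delta_n$. Hence $\|f(H_t)\delta_n\|\leq2\sup|f-P|$, where the supremum is over a fixed compact interval. As $f$ is smooth, the best such bound decays faster than any power of the degree.
\end{proof}

\subsection{Current and pressure}
For a family $A=(A_t)$ which is covariant as in \eqref{eq:cov}, the trace per unit of horizontal length is
\[
\TT(A)\;:=\;\int_0^1\Tr(\kappa_0A_t)\dd t\;=\;\int_\R\tr A_t(0,0)\dd t\;.
\]
This is the interface trace of \cite{DGP}. For a soft wall the force is $F_t:=-\partial_tH_t=w'(x_n-t)$. The next statement is known in substance. We include the argument because the relative signs matter.

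\begin{proposition}\label{prop:sum}
Let $\alpha\in\R$ and $f\in C_c^\infty(\Delta)$. Then
\begin{equation}\label{eq:current}
\Tr\big(J_0f(H_t)\big)\;=\;\frac{\nu}{2\pi}\int f\;,
\end{equation}
which fixes our sign convention for $\nu$. For a soft wall
\begin{equation}\label{eq:total}
\TT\big(Ff(H)\big)\;=\;N\int f\;,
\end{equation}
and \eqref{eq:tknn} holds with this convention.
\end{proposition}
\begin{proof}
Equation \eqref{eq:current} is the bulk-edge correspondence. In \cite[Theorem 1]{DZ} it is proved for every short range operator which agrees with two gapped operators on the two sides of a line, up to an error that decays exponentially away from the line. A general $w$ is a uniform limit of profiles which are constant near $\pm\infty$. The bound in Lemma \ref{lem:conf} is uniform along this limit, so the trace converges.

\smallskip

For a polynomial $g$, the Leibniz rule and the cyclicity of $\TT$ give
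\[
-\TT\big(Fg'(H)\big)=\int_\R\partial_t\tr g(H_t)(0,0)\dd t=\tr g(\h)(0,0)-\tr g(\h+w_\infty)(0,0)\;.
\]
Since $\TT(F)=\tr w_\infty<\infty$, the equality of the outer terms extends to $g\in C^1$. The choice $g(E)=\int_E^\infty f$ yields \eqref{eq:total}.

\smallskip

To obtain \eqref{eq:tknn} we may take $\alpha=0$. Then $H_t$ has Bloch fibres $H_t(k)$, acting on the waves $\ee^{\ii kn_1}\psi(n_2)$, whose spectrum in $\Delta$ is discrete. Let $\int f=1$ and $g(E)=\int_{-\infty}^Ef$, and let $\phi(k,t)$ be a continuous real function with $\ee^{2\pi\ii\phi}=\det\ee^{2\pi\ii g(H_t(k))}$. Then ${\rm d}\phi=\Tr(f(H)\,{\rm d}H)$. By \eqref{eq:current}, $\phi(k+2\pi,t)=\phi(k,t)+\nu$, so the mean over $k$ of $\phi(k+b,1)-\phi(k,1)$ is $\nu\theta$. By \eqref{eq:total}, the mean of $\phi(k,1)-\phi(k,0)$ is $-N$. Finally, $\upsilon$ intertwines $H_0(k)$ and $H_1(k+b)$, so $\phi(k+b,1)-\phi(k,0)$ is a constant integer.
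\end{proof}

\section{Structure of the edge channels}\label{sec:channels}
In this section we show that the edge states are never reflected, and we organize the channels into a unitary cocycle. From now on $\alpha$ is irrational.

\subsection{Generalized eigenfunctions}
Fix $t$ and drop it from the notation. Represent the absolutely continuous subspace of $H$ in $\Delta$ as a direct integral
\[
\mathcal{H}^{\rm ac}\;\simeq\;\int_\Delta^\oplus\mathfrak{k}(E)\dd E
\]
in which $H$ is the multiplication by $E$. Let $\hat\varphi(E)$ be the representative of the component of $\varphi$ in $\mathcal{H}^{\rm ac}$. For $\zeta\in\mathfrak{k}(E)$ define a function on the lattice by
\[
\big(\Psi(E)\zeta\big)(n)\;:=\;\sqrt{2\pi}\,\langle\hat\delta_n(E),\zeta\rangle\;.
\]
For almost every $E$ the map $\Psi(E)$ is injective and $H\Psi(E)=E\Psi(E)$ pointwise. By Lemma \ref{lem:conf}, the Hilbert-Schmidt norm of $\Lambda\Psi(E)$ is locally square integrable in $E$. If $\varphi\in\mathcal{H}^{\rm ac}$ and $\hat\varphi$ is bounded with compact support, then
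\begin{equation}\label{eq:fourier}
\Lambda\ee^{-\ii uH}\varphi\;=\;\frac1{\sqrt{2\pi}}\int\ee^{-\ii uE}\Lambda\Psi(E)\hat\varphi(E)\dd E\;,\qquad u\in\R\;.
\end{equation}

\begin{lemma}\label{lem:asym}
On $\mathcal{H}^{\rm ac}$ the strong limits $P^\pm:=\lim_{u\to\pm\infty}\ee^{\ii uH}\chi_j\ee^{-\ii uH}$ exist. They are projections which commute with $H$ and do not depend on $j$. For almost every $E$ their fibres satisfy
\begin{equation}\label{eq:j}
\jj(E)\;:=\;P^+(E)-P^-(E)\;=\;\Psi(E)^*J_j\Psi(E)\;.
\end{equation}
In particular $\jj(E)$ is trace class.
\end{lemma}
\begin{proof}
For $f\in C_c^\infty(\Delta)$ the commutator $[H,\chi_jf(H)]$ is trace class, so the limits exist by Pearson's theorem \cite[Theorem XI.7]{RS}. They commute with $\ee^{\ii uH}$. Hence they preserve $\mathcal{H}^{\rm ac}$, and being strong limits of projections they are projections. They do not depend on $j$ because $\kappa_jf(H)$ is compact. For $\varphi$ as in \eqref{eq:fourier}, Plancherel's theorem gives
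\[
\langle\varphi,(P^+-P^-)\varphi\rangle=\int_\R\langle\ee^{-\ii uH}\varphi,J_j\ee^{-\ii uH}\varphi\rangle\dd u=\int\langle\hat\varphi,\Psi^*J_j\Psi\hat\varphi\rangle\dd E\;.\qedhere
\]
\end{proof}

Let $\jj_\pm\geq0$ denote the positive and negative parts of $\jj$.

\begin{lemma}\label{lem:max}
Let $0\leq f\in C_c^\infty(\Delta)$, and let $\rho$ commute with $H$ and satisfy $0\leq\rho\leq f(H)$. Let $\rho(E)$ be the fibres of its restriction to $\mathcal{H}^{\rm ac}$. Then
\[
\Tr(J_0\rho)=\frac1{2\pi}\int\tr\big(\jj(E)\rho(E)\big)\dd E\;,\qquad\pm\Tr(J_0\rho)\leq\frac1{2\pi}\int f\tr\jj_\pm\;.
\]
\end{lemma}
\begin{proof}
The inequality follows from the equality. By \eqref{eq:j} the integral in the equality is the contribution of $\mathcal{H}^{\rm ac}$, so we must show that $\Tr(J_0\rho P^{\rm s})=0$.

Take $\tilde f\in C_c^\infty(\Delta)$ with values in $[0,1]$ and equal to $1$ on the support of $f$. Put $B:=\tilde f(H)J_0\tilde f(H)$. Given $\eta>0$, write $B=B'+B''$ with $B'$ of finite rank $k$ and $\|B''\|_1<\eta$. For an interval $I\subset\Delta$ let $e_I:=1_I(H)$. The current is a commutator with $H$, and we may subtract the midpoint of $I$ from $H$. This gives $\|e_IBe_I\|\leq|I|$. Separating the first $k$ singular values from the others, we get
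\[
\|e_IBe_I\|_1\;\leq\;k|I|+\|e_IB''e_I\|_1\;.
\]
Cover a null set carrying the singular spectrum in $\Delta$ by disjoint intervals of total length less than $\varepsilon$. Then
\[
|\Tr(J_0\rho P^{\rm s})|\;=\;\Big|\sum_I\Tr(e_IBe_I\,\rho P^{\rm s})\Big|\;\leq\;\|\rho\|\,(k\varepsilon+\eta)\;.
\]
Let $\varepsilon\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Absence of reflection}
A priori a state could belong to the ranges of both $P^+$ and $P^-$, so that it comes from the right and returns there. The next result excludes this, and shows that $P^\pm$ are the projections on the right and left movers.

\begin{proposition}\label{prop:refl}
There are measurable functions $r_\pm\colon\Delta\to\{0,1,2,\dots\}$ with $r_+-r_-=\nu$ such that, for every $t$ and almost every $E$,
\[
P_t^+(E)+P_t^-(E)\;=\;1\;,\qquad\rank P_t^\pm(E)\;=\;r_\pm(E)\;.
\]
\end{proposition}
\begin{proof}
We claim that for any $t,t'\in\R$ and almost every $E$
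\begin{equation}\label{eq:claim}
\rank P_t^+(E)\leq\tr\jj_{t'}(E)_+\;,\qquad\rank\big(1-P_t^+(E)\big)\leq\tr\jj_{t'}(E)_-\;.
\end{equation}
The idea is to feed the outgoing channels from a steady source, and to observe the resulting state far away.

Fix an integer $k\geq1$ and $0\leq f\in C_c^\infty(\Delta)$. Choose measurable vectors $\zeta_1(E),\dots,\zeta_k(E)$ in $\Ran P_t^+(E)$, of which $\min(k,\rank P_t^+(E))$ are orthonormal and the others vanish. Define $\varphi_a\in\mathcal{H}^{\rm ac}$ by $\hat\varphi_a=\sqrt{f/2\pi}\,\zeta_a$, put $\varphi_a(u):=\ee^{-\ii uH_t}\varphi_a$, and let
\[
\rho\;:=\;\sum_{a=1}^k\int_0^\infty|\varphi_a(u)\rangle\langle\varphi_a(u)|\dd u\;.
\]
By Plancherel's theorem $0\leq\rho\leq f(H_t)$. Since $P_t^+\varphi_a=\varphi_a$,
\begin{equation}\label{eq:source}
\Tr(J_j\rho)=\sum_a\big(\|\varphi_a\|^2-\langle\varphi_a,\chi_j\varphi_a\rangle\big)\;\xrightarrow[j\to+\infty]{}\;\frac1{2\pi}\int f\min(k,\rank P_t^+)\;.
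\end{equation}
As $\alpha$ is irrational, there are integers $j_i\to+\infty$ and $m_i$ with $t_i:=t+j_i\alpha+m_i\uparrow t'$. The unitaries $T_i:=\upsilon^{m_i}\tau^{j_i}$ conjugate $H_t$ to $H_{t_i}$ and $J_{j_i}$ to $J_0$, and they tend weakly to zero. Along a subsequence $T_i\rho T_i^*$ has a weak limit $\rho'$, and $0\leq\rho'\leq f(H_{t'})$. For fixed $u$ the operator $\rho-\ee^{-\ii uH_t}\rho\,\ee^{\ii uH_t}$ is compact, so its conjugates by $T_i$ tend weakly to zero. Hence $\rho'$ commutes with $H_{t'}$. With $\tilde f$ as in the previous proof, $\tilde f(H_{t_i})J_0\tilde f(H_{t_i})$ converges in trace norm by Lemma \ref{lem:conf}. Therefore $\Tr(J_0\rho')$ equals the limit in \eqref{eq:source}, and Lemma \ref{lem:max} gives
\[
\int f\min(k,\rank P_t^+)\;\leq\;\int f\tr(\jj_{t'})_+\;.
\]
Since $f$ and $k$ are arbitrary, this is the first inequality in \eqref{eq:claim}. For the second one, take $\zeta_a(E)$ in the kernel of $P_t^+(E)$. Then $\Tr(J_j\rho)=-\sum_a\langle\varphi_a,\chi_j\varphi_a\rangle$, and the same argument applies with $j_i\to-\infty$.

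\smallskip

On the other hand, $-(1-P^+)\leq\jj\leq P^+$. So $\jj$ has at most $\rank P^+$ positive eigenvalues and at most $\rank(1-P^+)$ negative ones, all in $[-1,1]$. Comparing with \eqref{eq:claim}, we see that $r_+:=\rank P_t^+$ and $r_-:=\rank(1-P_t^+)$ are finite and independent of $t$, and that $\jj$ has the eigenvalues $\pm1$ with multiplicities $r_\pm$. These eigenspaces span $\mathfrak{k}(E)$. If $\jj\zeta=\pm\zeta$, then $P^\pm\zeta=\zeta$ and $P^\mp\zeta=0$. Hence $P^++P^-=1$. Finally, \eqref{eq:current} and Lemma \ref{lem:max} with $\rho=f(H_t)$ give $r_+-r_-=\tr\jj=\nu$.
\end{proof}

\subsection{The channel cocycle}\label{sec:cocycle}
We now fix the energy and move the wall. The infinite matrix $K_t(E):=\Psi_t(E)\Psi_t(E)^*$ is the entrywise limit of $2\,{\rm Im}(H_t-E-\ii\varepsilon)^{-1}$ as $\varepsilon\downarrow0$. It is therefore covariant and jointly measurable in $(t,E)$. By \eqref{eq:j} and Proposition \ref{prop:refl}, the same is true of
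\[
K_t^\pm\;:=\;\Psi_tP_t^\pm\Psi_t^*\;=\;\tfrac12\big(K_t\pm K_tJ_0K_t\big)\;.
\]
By Fubini's theorem, for almost every $E$ the properties above hold for almost every $t$, and $\int_0^1\Tr(\Lambda K_t\Lambda)\dd t<\infty$. Fix such an $E$. All identities in $t$ below hold almost everywhere.

\medskip

The matrix $K_t^\pm$ is positive of rank $r_\pm$. The Cholesky algorithm gives a measurable factorization $K_t^\pm=\Psi_t^\pm(\Psi_t^\pm)^*$ with $\Psi_t^\pm$ injective on $\C^{r_\pm}$. We use it for $0\leq t<1$, and extend it by $\Psi_{t+1}^\pm:=\upsilon\Psi_t^\pm$. Two injective factorizations differ by a unitary matrix. Hence $\Psi_t^\pm$ is the restriction of $\Psi_t(E)$ to $\Ran P_t^\pm(E)$, written in an orthonormal basis, and
\begin{equation}\label{eq:frames}
H_t\Psi_t^\pm=E\Psi_t^\pm\;,\qquad(\Psi_t^\pm)^*J_j\Psi_t^\pm=\pm1\;,\qquad(\Psi_t^+)^*J_j\Psi_t^-=0\;.
\end{equation}
For the same reason there are measurable unitary matrices $C_j^\pm(t)$ with
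\[
\tau^j\Psi_t^\pm\;=\;\Psi^\pm_{t+j\alpha}\,C_j^\pm(t)\;.
\]
In the rest of this section $(\Psi,C)$ stands for $(\Psi^+,C^+)$, for $(\Psi^-,C^-)$, or for their direct sum. By \eqref{eq:cov},
\begin{equation}\label{eq:cocycle}
C_{j+k}(t)=C_j(t+k\alpha)\,C_k(t)\;,\qquad C_j(t+1)=\ee^{\ii bj}C_j(t)\;.
\end{equation}
Let $p/q>\alpha>p'/q'$ be consecutive convergents of $\alpha$, and put $s:=q\alpha-p<0$ and $s':=q'\alpha-p'>0$. Then
\begin{equation}\label{eq:area}
qs'+q'|s|\;=\;q'p-qp'\;=\;1\;,
\end{equation}
and $s,s'\to0$ along the sequence of such pairs. Computing $C_{q+q'}$ from \eqref{eq:cocycle} in two ways gives
\begin{equation}\label{eq:comm}
C_q(t+s')\,C_{q'}(t)\;=\;\ee^{\ii b}\,C_{q'}(t+s)\,C_q(t)\;.
\end{equation}

To use \eqref{eq:comm} we must compare the cocycle at nearby points. For $s\in\R$ put
\[
U_j(t,s)\;:=\;C_j(t)^*C_j(t+s)\;,\qquad W_j(t,s)\;:=\;\Psi_t^*J_j\Psi_{t+s}\;.
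\]
Both are $1$-periodic in $t$, and $\|\cdot\|_{L^1}$ will denote the integral of the matrix norm over a period. The \emph{Wronskian} $W_j$ satisfies
\begin{equation}\label{eq:Wcov}
W_{j+k}(t,s)\;=\;C_j(t)^*\,W_k(t+j\alpha,s)\,C_j(t+s)\;.
\end{equation}
The map $t\mapsto\Lambda\Psi_t$ is locally square integrable with values in the Hilbert-Schmidt operators, and translations are continuous in $L^2$. Hence, as $s\to0$, the Wronskian $W_0(\cdot,s)$ converges in $L^1$ to $\sigma:=\Psi_t^*J_0\Psi_t$. By \eqref{eq:frames}, $\sigma$ is $1$, $-1$ or $1\oplus(-1)$, and it commutes with $C_j$. With \eqref{eq:Wcov} we obtain
\begin{equation}\label{eq:WU}
\lim_{s\to0}\;\sup_j\;\|W_j(\cdot,s)-\sigma U_j(\cdot,s)\|_{L^1}\;=\;0\;.
\end{equation}
Finally, the dependence of $W_j$ on $j$ is explicit. Since $J_j-J_{j+1}=\ii[\h,\kappa_j]$, with $G_t:=(\h-E)\Psi_t$ one has Green's identity
\begin{equation}\label{eq:green}
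W_{j+1}(t,s)-W_j(t,s)\;=\;\ii\big(\Psi_t^*\kappa_jG_{t+s}-G_t^*\kappa_j\Psi_{t+s}\big)\;.
\end{equation}

\section{Gap labelling for the edge channels}
In this section we prove the main results on the lattice.

\subsection{Quantization of the pressure}
Consider a soft wall. For $\bullet\in\{+,-,{\rm s}\}$ and a Borel set $B\subset\Delta$, the pressure is
\begin{equation}\label{eq:pressure}
\Pi_\bullet(B)\;:=\;\TT\big(F\,1_B(H)P^\bullet\big)\;=\;\int_0^1\big\|F_t^{1/2}\kappa_0\,1_B(H_t)P_t^\bullet\big\|^2_{\rm HS}\dd t\;.
\end{equation}
The measures $\Pi_\pm$ have the densities
\begin{equation}\label{eq:xi}
\xi_\pm(E)\;=\;\frac1{2\pi}\int_0^1\tr\Phi^\pm(t)\dd t\;,\qquad\Phi^\pm(t)\;:=\;(\Psi_t^\pm)^*\kappa_0F_t\Psi_t^\pm\;.
\end{equation}

\begin{proposition}\label{prop:degree}
For almost every $E\in\Delta$ one has $\xi_\pm(E)\in\pm r_\pm(E)\,\theta+\Z$.
\end{proposition}
\begin{proof}
Fix $E$ as in Section \ref{sec:cocycle} and a sign $\sigma=\pm1$, which we drop from the notation. We may assume $r\geq1$. We claim that
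\begin{equation}\label{eq:det}
\lim_{s\to0}\;\max_{0\leq L\leq1/|s|}\;\big\|\det U_L(\cdot,s)-\ee^{2\pi\ii\sigma\xi sL}\big\|_{L^1}\;=\;0\;.
\end{equation}
This implies the result. Indeed, the determinant of \eqref{eq:comm} gives
\[
\det U_q(t,s')\;=\;\ee^{\ii br}\det U_{q'}(t,s)\;.
\]
By \eqref{eq:area} one has $q\leq1/s'$ and $q'\leq1/|s|$, so \eqref{eq:det} applies to both sides. Since $qs'-q's=1$, in the limit we get $\ee^{2\pi\ii\sigma\xi}=\ee^{\ii br}$.

\smallskip

Let us prove \eqref{eq:det}. For a soft wall $G_t=(\h-H_t)\Psi_t$, and \eqref{eq:green} reads
\[
(W_1-W_0)(t,s)\;=\;\ii\,\Psi_t^*\kappa_0(H_t-H_{t+s})\Psi_{t+s}\;.
\]
We have $H_t-H_{t+s}=sF_t+o(s)$ in norm, uniformly in $t$, and $\kappa_0\Psi_{t+s}\to\kappa_0\Psi_t$ in $L^2$. Hence $\|W_1-W_0-\ii s\Phi\|_{L^1}=o(s)$. Transport this estimate with \eqref{eq:Wcov}, sum over $0\leq j<L$, and use \eqref{eq:WU}. With $\Phi_j(t):=C_j(t)^*\Phi(t+j\alpha)C_j(t)$, the outcome is
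\begin{equation}\label{eq:volterra}
U_L-1\;=\;\ii\sigma s\sum_{j<L}\Phi_jU_j+R_L\;,\qquad\eta\;:=\;\max_{L\leq1/|s|}\|R_L\|_{L^1}\xrightarrow[s\to0]{}0\;.
\end{equation}

We first treat short products. Fix $0<\varepsilon<1$, let $s$ be so small that $|s|,\eta\leq\varepsilon$, and let $L\leq\varepsilon/|s|$. By \eqref{eq:volterra}, $\|U_k-1\|_{L^1}\leq a\varepsilon$ for all $k\leq L$, where $a:=\|\Phi\|_{L^1}+1$. Put
\[
\omega(\varepsilon)\;:=\;\sup\Big\{\int_0^1\|\Phi(t)\|\,g(t)\dd t\;\Big|\;0\leq g\leq2\,,\;\int_0^1g\leq a\varepsilon\Big\}\;.
\]
Since $\Phi$ is integrable, $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. For $j,k\leq L$ we have $\int_0^1\|\Phi_j\|\,\|U_k-1\|\dd t\leq\omega(\varepsilon)$. Inserting this in \eqref{eq:volterra} gives the two bounds
\[
\Big\|U_L-1-\ii\sigma s\sum_{j<L}\Phi_j\Big\|_{L^1}\leq\varepsilon\omega(\varepsilon)+\eta\;,\qquad\int_0^1\|U_L-1\|^2\dd t\leq\varepsilon\omega(\varepsilon)+2\eta\;.
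\]
For unitary $r\times r$ matrices, $|\det U-1-\tr(U-1)|\leq c\,\|U-1\|^2$. Moreover $\tr\Phi_j(t)=\tr\Phi(t+j\alpha)$. By \eqref{eq:xi} and the mean ergodic theorem for the rotation by $\alpha$, the difference $s\sum_{j<L}\tr\Phi_j-2\pi\xi sL$ tends to zero in $L^1$ as $s\to0$, uniformly in $L\leq1/|s|$. Altogether,
\begin{equation}\label{eq:short}
\max_{L\leq\varepsilon/|s|}\big\|\det U_L-\ee^{2\pi\ii\sigma\xi sL}\big\|_{L^1}\;\leq\;c'\varepsilon\big(\omega(\varepsilon)+\varepsilon\big)+o(1)
\end{equation}
as $s\to0$, with $c'$ independent of $\varepsilon$.

By \eqref{eq:cocycle}, $\det U_{L+L'}(t,s)=\det U_L(t,s)\det U_{L'}(t+L\alpha,s)$, and all the factors have modulus one. Every $L\leq1/|s|$ is a sum of at most $3/\varepsilon$ integers not exceeding $\varepsilon/|s|$, and the errors \eqref{eq:short} add up. So the upper limit in \eqref{eq:det} is at most $3c'(\omega(\varepsilon)+\varepsilon)$. Let $\varepsilon\to0$.
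\end{proof}

\begin{remark}\label{rk:sign}
The positivity of $F_t$ has not been used in this proof. It is enough that $H_t-H_{t+s}$ is a multiplication operator equal to $sF_t+o(s)$ in norm, with $F_t$ bounded, uniformly in $t$. \hfill$\blacktriangleleft$
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:label} for soft walls]
The statements on $r_\pm$ are Proposition \ref{prop:refl}. By \eqref{eq:total}, $\Pi_++\Pi_-+\Pi_{\rm s}$ is $N$ times the Lebesgue measure on $\Delta$. Hence $\Pi_{\rm s}$ has the density $\xi_{\rm s}=N-\xi_+-\xi_-$. Proposition \ref{prop:degree} and \eqref{eq:tknn} give
\[
\xi_{\rm s}\;\in\;N-(r_+-r_-)\theta+\Z\;=\;N-\nu\theta+\Z\;=\;\Z\;.\qedhere
\]
\end{proof}

\subsection{Spectral type}
It remains to observe that every edge state touches the wall.

\begin{lemma}\label{lem:faithful}
If $\Pi_\bullet(B)=0$, then $1_B(H_t)P_t^\bullet=0$ for almost every $t$.
\end{lemma}
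\begin{proof}
The operator $F_t$ is injective. By \eqref{eq:pressure}, $\kappa_01_B(H_t)P_t^\bullet=0$ for almost every $t\in[0,1]$. By covariance the same holds for every $\kappa_j$ and almost every $t\in\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ac}]
By Lemma \ref{lem:faithful}, $\xi_\pm>0$ almost everywhere on the set where $r_\pm>0$.

If $\nu\neq0$, then $r_++r_-\geq1$ almost everywhere. Thus the absolutely continuous spectrum fills $\Delta$, and $\xi_++\xi_->0$. If also $N\leq1$, the integer $\xi_{\rm s}$ lies in $[0,1)$ and must vanish. So $\Pi_{\rm s}(\Delta)=0$, and Lemma \ref{lem:faithful} gives $P_t^{\rm s}=0$ for almost every $t$.

In part ii, the numbers $\xi_\pm$ are non-negative multiples of $1/m$ whose sum is at most $1/m$. One of them vanishes, and so does the corresponding $r_\pm$. Therefore $r_++r_-=|r_+-r_-|=|\nu|$.
\end{proof}

\subsection{The sharp cut}\label{sec:cut}
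For the sharp cut the Wronskian is constant in $j$, except for jumps of rank one.

\begin{proof}[Proof of Theorem \ref{th:cut}]
Fix $E$ as in Section \ref{sec:cocycle}. By Proposition \ref{prop:refl} it is enough to show that $r_+=0$ or $r_-=0$. We use the direct sums $\Psi=(\Psi^+,\Psi^-)$ and $C=C^+\oplus C^-$.

The function $\Psi_t$ vanishes on $\{x_n\geq t\}$, and $G_t$ vanishes on $\{x_n<t\}$. Hence a site $n$ contributes to \eqref{eq:green} only if it lies in exactly one of the half-planes $\{x_n<t\}$ and $\{x_n<t+s\}$. In that case only one of the two terms survives, and it has rank at most one because $M=1$. Let $k_L(t,s)$ be the number of these sites with $0\leq n_1<L$. Then
\[
\rank\big(W_L(t,s)-W_0(t,s)\big)\leq k_L(t,s)\;,\qquad\int_0^1k_L(t,s)\dd t=L|s|\;.
\]
By \eqref{eq:WU}, the distance from $U_L(t,s)-1$ to the matrices of rank at most $k_L(t,s)$ tends to zero in $L^1$ as $s\to0$, uniformly in $L$. The same is then true of $C_L(t+s)-C_L(t)$.

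Now take the convergents. By \eqref{eq:area}, the non-negative integer $k_q(t,s')+k_{q'}(t,s)$ has mean $1$, so it is at most $1$ on a set of measure at least $1/2$. For each pair of convergents we can therefore choose $t$ in this set such that \eqref{eq:comm} holds and the two distances tend to zero. Along a subsequence
\[
C_q(t)\to A\;,\quad C_q(t+s')\to A'\;,\quad C_{q'}(t)\to B\;,\quad C_{q'}(t+s)\to B'
\]
in the compact group $\mathrm{U}(r_+)\times\mathrm{U}(r_-)$. The limits satisfy
\[
A'B\;=\;\ee^{\ii b}B'A\;,\qquad\rank(A'-A)+\rank(B'-B)\;\leq\;1\;.
\]
The four matrices are block diagonal, and ranks add over the blocks. So on one of the two blocks, of size $r\in\{r_+,r_-\}$, we have both $A'=A$ and $B'=B$. Taking determinants on this block gives $\ee^{\ii br}=1$. Since $\theta$ is irrational, $r=0$.
\end{proof}

\begin{remark}
For rational $\theta$ the same proof shows that $r_+$ or $r_-$ is a multiple of the denominator of $\theta$. The theorem fails for $M=2$, as one sees from a direct sum of two operators with Chern numbers of opposite sign. \hfill$\blacktriangleleft$
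\end{remark}

The last two examples concern the assumptions on the filling and on the slope. Both use the Powers-Rieffel projection \cite{Rie}
\[
\mathfrak{p}\;=\;\mathfrak{s}_2^*f_1(\mathfrak{s}_1)+f_0(\mathfrak{s}_1)+f_1(\mathfrak{s}_1)\mathfrak{s}_2\;,\qquad0<\theta<1\;.
\]
Let $\h_\theta$ be a selfadjoint polynomial with $\|\h_\theta-\mathfrak{p}\|<1/10$. Then $\Delta=(2/5,3/5)$ is a gap of $\h_\theta$ with $N=\theta$ and $|\nu|=1$.

\begin{example}\label{ex:threshold}
Take $\h=\h_\theta\oplus0$ and a scalar soft wall with $w_\infty=2$. Then $|\nu|=1$, and $N=1+\theta$ is as close to $1$ as we wish. For every $t$ the second orbital has the eigenvalues $w(x_n-t)$, which are dense in $\Delta$. Hence the constant $1$ in Theorem \ref{th:ac} is optimal. Here $\xi_{\rm s}=1$.
\end{example}

\begin{example}\label{ex:rational}
Cut $\h_\theta$ sharply along a line of slope $\alpha=0$. In the construction of $\mathfrak{p}$, the function $f_0$ goes from $0$ to $1$ on a short arc, where it may be any continuous function with values in $[0,1]$. Let it run through $[0,1]$ three times. Each Bloch fibre of $\mathfrak{p}$ is a direct sum of projections of size one or two, and the cut breaks at most one block. This leaves one eigenvalue $f_0$ or $1-f_0$, evaluated at a point which moves over the arc with the quasi-momentum. The corresponding eigenvalue for $\h_\theta$ still crosses $\Delta$ three times. So the absolutely continuous multiplicity is at least $3$. If $\theta$ is irrational, the same crystal has exactly one channel along every irrational cut.
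\end{example}

\appendix
\section{The Dirichlet wall}\label{app}
This appendix proves Theorems \ref{th:label} and \ref{th:ac} in the case (D). We work in a frame attached to the wall, where $t$ enters only through a bounded potential. The pressure on the wall is then recovered from an identity of Rellich type.

\subsection{The moving frame}
Let $\lambda:=\sqrt{1+\alpha^2}$ and introduce the coordinates
\[
n\;=\;te_2+\lambda^{-1}y_1(1,\alpha)+\lambda^{-1}y_2(-\alpha,1)\;.
\]
From now on $\partial_i$ is the derivative in $y_i$. After a change of gauge,
\[
H_t\;=\;D^2-\partial_2^2+V_t(y)\;,\qquad D\;:=\;-\ii\partial_1-by_2\;,
\]
on the fixed half-plane $\{y_2<0\}$, where $V_t(y):=V(n)$. Put $(\tau\psi)(y):=\psi(y_1+\lambda,y_2)$ and $\upsilon:=1$. Then \eqref{eq:cov} holds with the factor $\ee^{\ii b}$ replaced by $1$. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
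\[
\chi_j:=\chi(y_1/\lambda-j)\;,\qquad\kappa_j:=\chi_j-\chi_{j+1}\;,\qquad J_j:=\ii[H_t,\chi_j]=\chi_j'D+D\chi_j'\;,
\]
and keep the definition $\TT(A):=\int_0^1\Tr(\kappa_0A_t)\dd t$. The force exerted on the crystal is the bounded function
\begin{equation}\label{eq:FD}
F_t\;:=\;-\partial_tV_t\;=\;-\lambda^{-1}(\alpha\,\partial_1V_t+\partial_2V_t)\;.
\end{equation}

Let $f\in C_c^\infty(\Delta)$, and let $Q$ be a unit square in the half-plane at distance $d$ from the wall. Since $f(\h)=0$, the Helffer-Sj\"ostrand formula, the geometric resolvent identity and the Combes-Thomas estimate give the standard bound $\|1_Qf(H_t)\|=O(d^{-\infty})$. Apply it to the functions $E^kf(E)$ and use elliptic regularity up to the boundary, noting that the coefficients grow polynomially in $d$. It follows that $f(H_t)$ maps $L^2$ into every Sobolev space $W^{k,2}(Q)$ with norm $O(d^{-\infty})$, uniformly and continuously in $t$. The embedding $W^{k,2}(Q)\subset W^{2,2}(Q)$ is trace class for large $k$. Hence Lemma \ref{lem:conf} holds if $\Lambda$ is read as the restriction to a strip $\{|y_1|<c\}$, with values in $W^{2,2}$ with any polynomial weight. The forms $J_j$ and $\kappa_j$ are bounded on these spaces.

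Section \ref{sec:channels} uses only this lemma, the covariance, and the current formula. With the $\delta_n$ replaced by an orthonormal basis of compactly supported functions, its proofs apply unchanged and produce solutions $\Psi_t^\pm$ which vanish on the wall. The average of \eqref{eq:current} over $t$ is the bulk-edge correspondence of \cite{KS1,KS2}, which holds for smooth covariant potentials and Dirichlet boundary conditions. This average suffices for $r_+-r_-=\nu$, because $r_\pm$ do not depend on $t$. Green's identity has no boundary term, and reads
\[
W_{j+1}-W_j\;=\;\ii\,\Psi_t^*\kappa_j(V_t-V_{t+s})\Psi_{t+s}\;.
\]
By Remark \ref{rk:sign}, Proposition \ref{prop:degree} applies with $\ee^{\ii b}$ replaced by $1$. We conclude that
\begin{equation}\label{eq:integer}
\TT\big(Ff(H)P^\pm\big)\;=\;\int f\,\xi^0_\pm\qquad\text{with}\qquad\xi_\pm^0(E)\in\Z\;.
\end{equation}

\subsection{The pressure on the wall}
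Let $f\geq0$ be a bounded Borel function with compact support in $\Delta$. Put $\rho_t:=f(H_t)P_t^\bullet$ and $\psi_a:=\rho_t^{1/2}\delta_a$, where $(\delta_a)$ is an orthonormal basis. Following Hadamard's formula for $-\partial_tH_t$ in the original frame, the pressure is defined by
\begin{equation}\label{eq:pressureD}
\int f\dd\Pi_\bullet\;:=\;\frac1\lambda\int_0^1\!\dd t\int_\R\kappa_0(y_1)\sum_a|\partial_2\psi_a(y_1,0)|^2\dd y_1\;.
\end{equation}

\begin{lemma}\label{lem:rellich}
One has $\TT(\partial_1V\,\rho)=0$ and
\begin{equation}\label{eq:rellich}
\int f\dd\Pi_\bullet\;=\;\TT(F\rho)+b\int_0^1\Tr(J_0\rho_t)\dd t\;.
\end{equation}
Moreover, Lemma \ref{lem:faithful} holds for the Dirichlet wall.
\end{lemma}
\begin{proof}
Since $\rho_t$ commutes with $H_t$, we have
\[
\sum_a\langle\kappa_0H_t\psi_a,\partial_i\psi_a\rangle\;=\;\sum_a\langle\kappa_0\psi_a,\partial_iH_t\psi_a\rangle\;.
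\]
An integration by parts therefore gives, for $i=1,2$,
\begin{align*}
\sum_a\langle\kappa_0\psi_a,[H_t,\partial_i]\psi_a\rangle\;=\;&\sum_a\langle[H_t,\chi_0-\chi_1]\psi_a,\partial_i\psi_a\rangle\\
&+\delta_{i2}\int_\R\kappa_0\sum_a|\partial_2\psi_a(y_1,0)|^2\dd y_1\;.
\end{align*}
All the sums converge by the estimates above. By covariance, the term with $\chi_1$ at $t$ equals the term with $\chi_0$ at $t+\alpha$, so these terms cancel after integration over $t$. The formal commutators are $[H_t,\partial_1]=-\partial_1V_t$ and $[H_t,\partial_2]=2bD-\partial_2V_t$. The case $i=1$ is the first claim. The case $i=2$, together with \eqref{eq:FD}, gives
\[
\int f\dd\Pi_\bullet\;=\;\TT(F\rho)+2b\lambda^{-1}\,{\rm Re}\,\TT(D\rho)\;.
\]
Let $\gamma(y_1):=\lambda^{-1}\int_{-\infty}^{y_1}\kappa_0$. Then $2\lambda^{-1}{\rm Re}\Tr(\kappa_0D\rho_t)=\Tr(\ii[H_t,\gamma]\rho_t)$. This equals $\Tr(J_0\rho_t)$, because $\gamma-\chi_0$ is supported in a strip and $\rho_t$ commutes with $H_t$. This proves \eqref{eq:rellich}.

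Suppose that $\Pi_\bullet(B)=0$. We may assume that $B$ has compact closure in $\Delta$. By covariance, for almost every $t$, every $\psi$ in the range of $1_B(H_t)P_t^\bullet$ has zero normal derivative along the whole wall. Its extension by zero then lies in the domain of $\h$, and $\h\psi=H_t\psi$. If the range were not trivial, it would contain a Weyl sequence for $\h$ at an energy in $\Delta$. This is impossible.
\end{proof}

The last ingredient is Kellendonk's theorem \cite{Kel}. For a Landau Hamiltonian with a smooth covariant potential and a Dirichlet wall, it states that the integrated density of states in a gap is the gradient pressure per unit energy of the edge states plus the magnetic field times the edge conductance. The trace per unit length of the wall is $\lambda^{-1}\TT$, so in our units and orientation it reads
\begin{equation}\label{eq:kellendonk}
N\int f\;=\;-\lambda^{-1}\TT\big(\partial_2V\,f(H)\big)+\nu\theta\int f\;,\qquad f\in C_c^\infty(\Delta)\;.
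\end{equation}

\begin{proof}[Proof of Theorems \ref{th:label} and \ref{th:ac} for the Dirichlet wall]
By \eqref{eq:kellendonk}, \eqref{eq:FD} and the first claim of Lemma \ref{lem:rellich},
\[
\TT\big(Ff(H)\big)\;=\;(N-\nu\theta)\int f\;.
\]
For $\alpha=0$ this identity is \eqref{eq:kellendonk} itself, and the Bloch argument in Proposition \ref{prop:sum}, now with $H_1(k)=H_0(k)$, shows that $N-\nu\theta\in\Z$. This confirms \eqref{eq:tknn} with our signs. Summing \eqref{eq:rellich} over $\bullet$, we find that $\Pi_++\Pi_-+\Pi_{\rm s}$ is $N$ times the Lebesgue measure. By \eqref{eq:integer}, \eqref{eq:rellich} and \eqref{eq:frames},
\[
\xi_\pm\;=\;\xi_\pm^0\pm r_\pm\theta\;,\qquad\xi_{\rm s}\;=\;N-\nu\theta-\xi_+^0-\xi_-^0\;\in\;\Z\;.
\]
This is Theorem \ref{th:label}. The proof of Theorem \ref{th:ac} uses only Theorem \ref{th:label} and Lemma \ref{lem:faithful}, so it applies as it stands.
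\end{proof}

\end{document}
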